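# A short proof of Kravitz's theorems on the lonely runner spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kravitz proved that the maximum loneliness of three runners is either at least $1/3$ or of the form $s/(3s+1)$. He proved analogous statements for two runners, and for four or six runners when one of them is very fast. We deduce all of these from the inequality $\mathrm{ML}\ge \frac1n-\frac1{nM}$, where $M$ is the largest speed. The proof for three runners takes about a page and uses only division with remainder. For the fast runner, the hypothesis $v_n>4v_{n-1}^4$ is relaxed to $v_n\ge 2v_{n-1}^2$.

## 1. Introduction

Let $\|x\|$ be the distance from $x$ to the nearest integer. The *maximum loneliness* of nonzero integer speeds $v_1,\dots,v_n$ is
$$\mathrm{ML}(v_1,\dots,v_n)=\max_{t\in\mathbb R}\ \min_i\|v_it\| .$$
It is unchanged if we reverse the sign of a speed or divide all speeds by a common factor. We prove the following.

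**Theorem.** *Let $v_1\le\dots\le v_n=M$ be positive integers with greatest common divisor $1$. Suppose that*

* *(a) $n\in\{2,3\}$, or*
* *(b) $n\in\{4,6\}$ and $v_n\ge 2v_{n-1}^2$.*

*Then either $\mathrm{ML}(v_1,\dots,v_n)\ge 1/n$, or*
$$\mathrm{ML}(v_1,\dots,v_n)=\frac{s}{ns+1}\quad\text{for an integer } s\ge M/n .$$

Dividing by a common factor preserves the hypothesis in (b). So the Theorem contains both main results of Kravitz [6, Theorems 2.1 and 2.2]. Those results do not include the bound $s\ge M/n$, and in (b) they assume $v_n>4v_{n-1}^4$.

### Previous proofs

The central case is $n=3$. Kravitz [6, §7] estimates the best loneliness at the times $k/(v_i+v_j)$ for each pair $i,j$. This takes a lemma on arithmetic progressions modulo $v_i+v_j$ with seven cases. A second case analysis then decides which pair wins. His proof of (b) [6, §§8–10] derives an exact formula for the effect of adding a fast runner and then tests its divisibility properties.

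Later work goes further by heavier methods. Jain and Kravitz [5] describe the spectrum relative to any two-dimensional subtorus, up to finitely many exceptions. Yi, Gill, Kim and Bu [10] determine the whole three-runner spectrum by analysing lattice points near the edges of a polygon. With computer assistance they also classify all sets of $4\le n\le7$ speeds with $\mathrm{ML}<1/n$. Cordella's treatment of a fast runner [3, §4] uses Kravitz's exact formula and a computation. Fan and Sun [4] showed that the conclusion fails for $n=4$ and $n=6$ if the speeds are unrestricted.

### What is new

The main contribution is the proof. We never find the optimal time or compare candidate values. Instead we observe (Lemma 2) that the Theorem follows from the lower bound
$$\mathrm{ML}(v_1,\dots,v_n)\ \ge\ \frac1n-\frac1{nM}. \tag{$*$}$$
To prove $(*)$ it is enough to exhibit one reasonably good time. Bounds of a similar shape appear in [10], but their constants are too large for this deduction.

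The proofs for $n=2,3,4$ are self-contained. For $n=6$ we quote, exactly as Kravitz does, the theorem of Bohman, Holzman and Kleitman on five speeds, stated in Section 4. Some such input is unavoidable, because the case $n=6$ implies the Lonely Runner Conjecture for five speeds [6, Corollary 9.6].

Several devices below are standard. Lemma 1 is folklore (see [8, §2]). Time shifts that fix some of the runners are the "pre-jumps" of Bienia et al. [1]. Fan and Sun [4] use them to move two congruent runners in lock-step. Holding a runner at an end of the permitted arc is familiar from Renault's work [9].

## 2. Reduction to the lower bound

At time $t$, "runner $v$" is at the point $vt$ of the circle $\mathbb R/\mathbb Z$. Congruences are modulo $1$ unless stated otherwise. Let $J$ be the arc $[\frac13,\frac23]$. We use the following fact repeatedly.

> **(G)** Let $q\ge1$ be an integer. As $t$ runs through $t_0+\frac1q\mathbb Z$, runner $v$ visits exactly $g=q/\gcd(q,v)$ equally spaced points. If $t_0=0$ and $q\nmid v$, then $g\ge2$, and the visited point $\lfloor g/2\rfloor/g$ lies in $J$.

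In the next two lemmas the speeds are arbitrary positive integers, $M$ is the largest of them, and $L$ is their maximum loneliness. Clearly $0<L\le\frac12$.

**Lemma 1.** *If $L<\frac12$, then $qL\in\mathbb Z$ for some sum $q\neq M$ of two distinct speeds.*

*Proof.* At an optimal time $t$, all runners lie in $[L,1-L]$. Both endpoints are occupied, since otherwise a small change of $t$ would move every runner into the interior. So $v_it\equiv L$ and $v_jt\equiv-L$ for some $i,j$. Here $v_i\ne v_j$, because $L\not\equiv-L$.

Put $q=v_i+v_j$. Then $qt\equiv0$, and so $qL\equiv qv_it\equiv0$. Also $q\ne M$, because $Mt\not\equiv0$. ∎

**Lemma 2.** *Let $n\ge2$. If $\frac1n-\frac1{nM}\le L<\frac1n$, then $L=s/(ns+1)$ for an integer $s\ge M/n$, and $ns+1$ is a sum of two distinct speeds.*

*Proof.* Take $q$ from Lemma 1 and put $s=qL\in\mathbb Z$. Then
$$0<q-ns=q(1-nL)\le \frac qM<2 .$$
Hence $q-ns=1$ and $q\ge M$. Since $q\neq M$, we have $ns=q-1\ge M$. ∎

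It remains to prove $(*)$ under the hypotheses of the Theorem.

## 3. Two and three runners

### Two runners

Let $v_1,v_2$ be coprime and put $q=v_1+v_2$. At times in $\frac1q\mathbb Z$ the two runners are equally far from $0$. By (G),
$$\mathrm{ML}(v_1,v_2)\ge\frac{\lfloor q/2\rfloor}{q}\ge\frac12-\frac1{2M}.$$
This is $(*)$. The first inequality also shows that any two runners are simultaneously in $J$ at some time.

### Three runners

We may assume that the three runners are never simultaneously in $J$, since otherwise $\mathrm{ML}\ge\frac13$. Adding multiples of $\frac13$ to the time fixes each runner whose speed is divisible by $3$, and it can bring any one of the other runners into $J$.

**Step 1: exactly one speed is divisible by $3$.** If none is, then all three runners are in $J$ at time $\frac13$. If two are, then the third is not. Choose a time when those two are in $J$, and add a multiple of $\frac13$ to bring the third into $J$. Both cases contradict our assumption.

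Let $c$ be the speed divisible by $3$, and let $a$ be the larger of the other two. Let $b$ be the remaining speed, *with its sign chosen so that* $b\equiv a\pmod 3$. Then $M\in\{a,c\}$, and
$$d=a-b$$
is a nonnegative multiple of $3$.

**Step 2: $d$ divides $c$.** Otherwise there is a time $t$ with $dt\equiv0$ and $ct\in J$. This follows from (G) if $d>0$, and it is obvious if $d=0$. At that time runners $a$ and $b$ coincide. Adding a suitable multiple of $\frac13$ to $t$ fixes runner $c$ and carries $a$ and $b$ together into $J$, a contradiction.

Thus $c=md$ with $m\ge1$ and $d\ge3$. Since $\gcd(a,b,c)=1$, both $a$ and $b$ are coprime to $d$.

**Step 3: hold the fastest runner at an end of $J$.** Put $\delta=\frac1{3M}$. To prove $(*)$, we need a time when all three runners lie in
$$J'=\left[\tfrac13-\delta,\ \tfrac23+\delta\right].$$

*Case $M=c$.* At the times $t\in\delta+\frac1d\mathbb Z$, runner $c$ is at $\frac13=c\delta$, and runner $a$ is $d\delta$ ahead of runner $b$. By (G), runner $b$ visits $d$ equally spaced points. These are multiples of $\delta$, at spacing $1/d=3m\delta$. So we can choose $t$ with
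$$bt\equiv\tfrac13+r\delta,\qquad at\equiv\tfrac13+(r+d)\delta,\qquad -1\le r\le 3m-2 .$$
Both points lie in $J'$, because
$$r+d\le 3m+d-2=c+1-(m-1)(d-3)\le c+1 .$$

*Case $M=a$.* At the times $t\in-\frac a3+\frac1a\mathbb Z$, runner $a$ is at $-a^2/3\equiv\frac23$. Since $3\mid d$ and $\gcd(a,d)=1$, for every integer $j$ one of these times has $dt\equiv j/a=3j\delta$. At that time
$$bt\equiv\tfrac23-3j\delta,\qquad ct\equiv 3mj\delta .$$
Choose $j$ with
$$a-1\le 3mj\le a+3m-2 .$$
As $3m\le c\le a$, runner $c$ lies in $J'$. Moreover $j\ge1$ and $3(j-1)\le3m(j-1)\le a-2$. So $0<3j\le a+1$, and runner $b$ lies in $J'$ as well.

This proves $(*)$ for $n=3$, and with it part (a) of the Theorem. ∎

## 4. One fast runner

Part (a) shows that three speeds always have $\mathrm{ML}\ge\frac14$. If their greatest common divisor is $1$, equality forces $s=1$ and hence $M\le3$. Two speeds always give $\mathrm{ML}\ge\frac13$, so equality is possible only for multiples of $(1,2,3)$.

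For $n=6$ we need the corresponding published result on five speeds.

**Theorem (Bohman, Holzman and Kleitman [2, Theorem 3]).** *Any five positive integers have $\mathrm{ML}\ge\frac16$. Equality holds only for multiples of $(1,2,3,4,5)$ and $(1,3,4,5,9)$, up to order.*

*Proof of part (b).* Put $V=v_{n-1}$, so that $M\ge2V^2$. Let $L_0=\mathrm{ML}(v_1,\dots,v_{n-1})$. By the above, $L_0\ge\frac1n$.

*Suppose $L_0>\frac1n$.* We perturb the time, as in [6, §8]. The number $L_0$ is a fraction with denominator at most $2V$. This follows from Lemma 1, or is trivial if $L_0=\frac12$. Hence
$$L_0\ge\frac1n+\frac1{2nV}.$$
Start at an optimal time for the $n-1$ slow runners. Changing it by at most $\frac1{nM}$, we can arrange that $\|Mt\|\ge\frac1n$. Each slow runner moves by at most $\frac V{nM}\le\frac1{2nV}$. So $\mathrm{ML}(v_1,\dots,v_n)\ge\frac1n$.

*Suppose $L_0=\frac1n$.* Then $v_i=gu_i$ for $i<n$, where $(u_i)$ is one of the three tuples above and $\gcd(g,M)=1$. In each tuple $u_1=1$, and every other $u_i$ is congruent modulo $n$ to some $r_i\in\{2,\dots,n-1\}$. So at the times $\frac1{ng}+\frac1g\mathbb Z$, all slow runners are at distance at least $\frac1n$ from $0$.

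If $g\ge2$, then by (G) runner $M$ lies in $[\frac14,\frac34]$ at one of these times. If $g=1$ and $n\nmid M$, then $\|Mt\|\ge\frac1n$ at $t=\frac1n$. In both cases $\mathrm{ML}(v_1,\dots,v_n)\ge\frac1n$.

Finally, if $g=1$ and $n\mid M$, take
$$t=\frac1n-\frac1{nM}.$$
Runner $1$ is at $t$, and runner $M$ is at $-\frac1n$. Every other runner is at $\frac{r_i}n-\frac{u_i}{nM}\in[\frac1n,1-\frac1n]$.

So $(*)$ holds in every case, and Lemma 2 completes the proof. ∎

## 5. Complement: the triples below $1/3$

This section is not needed for the Theorem. It shows that the same argument identifies all triples with $\mathrm{ML}<\frac13$, together with their values. We do not claim the list as new. These are the triples whose distance graphs Zhu [11] showed to be $4$-chromatic, and for the values see [6, §5] and [7].

**Proposition.** *Let $v_1\le v_2\le v_3$ be positive integers with greatest common divisor $1$. Then $\mathrm{ML}<\frac13$ if and only if some speed is divisible by $3$ and either $v_3=v_1+v_2$ or $(v_1,v_2)=(1,2)$. In that case $\mathrm{ML}=s/(3s+1)$, where $3s+1$ is the unique one of $v_1+v_3$ and $v_2+v_3$ that is congruent to $1$ modulo $3$.*

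*Proof.* Suppose $\mathrm{ML}<\frac13$, and keep the notation of Section 3. If $m=1$, then $c=a-b$, so one speed is the sum of the other two. Let $m\ge2$. Each of the following cases puts all three runners in $J$, which is impossible.

* If $M=a$, choose $j$ in Step 3 with $a\le3mj<a+3m$ instead. Then $3mj<2a$ and $0<3j<a$.
* If $M=c$ and $d\ge6$, choose $0\le r\le3m-1$ in Step 3 instead. Then $r+d\le c+2-(m-1)(d-3)<c$.
* If $M=c$ and $b>0$, take $t=\frac a3+\frac1{3c}$. The runners are at $\frac13+\frac a{3c}$, $\frac13+\frac b{3c}$ and $\frac13$.

Hence $d=3$ and $b<0$, which means that $(a,b)=(2,-1)$.

Conversely, each listed triple has coprime $x,y$, possibly $x=y=1$, such that $x$, $y$ and $x+y$ are all speeds. If $xt$, $yt$ and $(x+y)t$ all lie in $J$, then $xt\equiv yt\equiv\pm\frac13$. So $3t\in\mathbb Z$, and the runner whose speed is divisible by $3$ is at $0$. Thus $\mathrm{ML}<\frac13$.

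By $(*)$ and Lemma 2, $\mathrm{ML}=s/(3s+1)$, where $3s+1$ is a sum of two distinct speeds and exceeds $v_3$. As $v_1+v_2\le v_3$, it equals $v_1+v_3$ or $v_2+v_3$. These two numbers add up to a multiple of $3$, so only one of them is congruent to $1$ modulo $3$. ∎

In particular $\mathrm{ML}(1,2,3s)=s/(3s+1)$. So every value $s/(3s+1)$ occurs, and the bound $s\ge M/3$ in the Theorem is sharp.
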